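\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\Ex}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hE}{\widehat{E}}

\title{A short proof of rapid mixing for Swendsen-Wang dynamics with external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Feng, Guo and Wang that Swendsen-Wang dynamics mixes in polynomial time for the ferromagnetic Ising model with consistent external fields. For a graph with $n$ vertices and $m$ edges, we show:
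\begin{enumerate}
\item the weighted random cluster model satisfies the Efron--Stein inequality up to a factor $n+1$;
\item as a direct consequence, Swendsen-Wang dynamics has spectral gap $\Omega(1/(nm))$, uniformly in the interactions and the fields.
\end{enumerate}
The proof uses no monotonicity and no auxiliary Markov chain.
\end{abstract}

\maketitle

\section{Introduction}

The Ising model is the basic model of a magnet, and sampling from it is one of the oldest test cases for Markov chain Monte Carlo. An instance consists of a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges, an interaction $\beta_e$ for each edge, and a field $\lambda_v$ for each vertex. Its \emph{Gibbs distribution} is
\[
\forall\sigma\in\{0,1\}^V,\qquad \pi(\sigma)\propto\prod_{e\in M(\sigma)}\beta_e\prod_{v\in V}\lambda_v^{\sigma_v},
\]
where $M(\sigma)$ is the set of edges whose endpoints have equal spins. Throughout, the model is \emph{ferromagnetic} ($\beta_e>1$) and the fields are \emph{consistent} ($0<\lambda_v\le1$).

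Jerrum and Sinclair \cite{JS93} approximated the partition function of this model in polynomial time, using a Markov chain on subgraphs. The cluster dynamics of Swendsen and Wang \cite{SW87}, which is widely used in practice, took much longer to analyse. Without fields, Guo and Jerrum \cite{GJ18} proved rapid mixing of Glauber dynamics on the random cluster model, and a comparison theorem of Ullrich \cite{Ull14} transfers this to Swendsen-Wang (SW) dynamics. A version of SW dynamics with fields, recalled in Section~\ref{sec:SW}, was studied by Park et al.\ \cite{PJG17}. The main theorem of Feng, Guo and Wang \cite[Theorem 1.1]{FGW23} bounds its mixing time on every graph by
\begin{equation}\label{eq:FGW}
O\Big(N^4m^2\Big(m+\log\frac1\epsilon\Big)\Big),\qquad\text{where } N=\min\Big\{n,\frac{1}{1-\max_v\lambda_v}\Big\}.
\end{equation}
The hidden constant depends on $\beta_{\min}=\min_e\beta_e$ and $\beta_{\max}=\max_e\beta_e$. Here the \emph{mixing time} $T_{\mathrm{mix}}(\epsilon)$, for $0<\epsilon<1$, is the number of steps needed to come within total variation distance $\epsilon$ of $\pi$ from the worst initial state.

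We prove the following form of their theorem.

\begin{theorem}\label{thm:main}
For every ferromagnetic Ising model with consistent fields, Swendsen-Wang dynamics has spectral gap at least $\frac{1}{1+2(n+1)m}$, and
\[
T_{\mathrm{mix}}(\epsilon)=O\Big(\min\{n,m\}\cdot m\Big(m+\log\frac1\epsilon\Big)\Big),
\]
where the hidden constant depends only on $\beta_{\max}$.
\end{theorem}

As $N\ge1$, this implies \eqref{eq:FGW} for all parameters. It also removes the factor $N^4$ and the dependence on $\beta_{\min}$. See \eqref{eq:explicit} for an explicit bound.

The proof rests on one inequality about the random cluster distribution (Lemma~\ref{lem:ES}). Take two independent samples. Then the variance of \emph{any} function is at most $\frac{n+1}{2}$ times the sum, over all edges, of its mean squared change when the first sample copies that edge from the second. To see this, we cut the disagreement between the samples into cycles and single edges. These pieces can be swapped independently, so the hypercube Poincar\'e inequality lets us treat them one at a time. We then unwind each cycle from a uniformly random starting vertex, which cancels the length of the cycle. Theorem~\ref{thm:main} follows by applying the inequality to the conditional expectation of a spin observable given the clusters.

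The original proof of \eqref{eq:FGW} bounds the congestion of canonical paths for Glauber dynamics on a three-state ``grand model''. It then projects this chain to the random cluster model, perturbs the fields that are too weak, and adapts Ullrich's comparison. We keep the grand model, and need none of the chains, the projection or the perturbation.

The closest earlier work, and the simplest previous approach that we know, is due to Feng, Guo and Zhang \cite{FGZ26}. Without fields, they show that random cluster Glauber dynamics mixes in $\lceil 2nm\log(2m/\epsilon)\rceil$ steps. Together with \cite{Ull14}, this already gives SW dynamics a gap of order $1/(nm)$ in that case, so the order of our bound is not new there. Their key inequality bounds the covariance of an \emph{increasing} function with the number of edges. It is also proved with two samples and edge flips along cycles, treating the even subgraph and the remaining edges separately. To reach SW dynamics from it, one needs a monotone grand coupling, monotonicity of the densities of the two extremal chains, a decay estimate for their edge counts, the passage from mixing time to spectral gap, and the comparison theorem. Our inequality is proved directly for all functions, with both kinds of edges handled together. Those five steps are then replaced by a single estimate on conditional expectations (Lemma~\ref{lem:local}), and the fields cost only one extra vertex.

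The individual ingredients have precedents. The grand model of \cite{FGW23} extends a coupling of Grimmett and Janson \cite{GJ09}, and encoding fields by a ghost vertex goes back to Griffiths \cite{Gri67}. Unwinding cycles with a complementary configuration is from \cite{JS93}. Comparing subgraphs with two odd vertices to even subgraphs is central to \cite{CGHT16,GJ18}. The hypercube inequality is Enflo's \cite{Enf69}. The same reduction to one disagreement component is used by Liu and Meng \cite[Section 2.1]{LM26}, in their simplification of OpenAI's algorithm for counting perfect matchings, and by Galanis and \v{S}tefankovi\v{c} \cite{GS26}. Lemma~\ref{lem:local} plays the role of Ullrich's comparison. Everything we use is proved below, apart from textbook facts.

Lastly, \cite{FGW23} also contains a perfect sampler, and a faster bound for bounded degrees and fields bounded away from $1$, since improved in \cite{CJMYZ26}. We do not revisit those results.

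\section{Preliminaries}

We write $\oplus$ for symmetric difference, and $R+e$ and $R-e$ for adding and removing an edge. For $C\subseteq V$, let $\lambda_C=\prod_{v\in C}\lambda_v$.

\subsection{Swendsen-Wang dynamics}\label{sec:SW}
The Edwards--Sokal distribution \cite{ES88} on pairs $\sigma\in\{0,1\}^V$, $R\subseteq E$ is
\begin{equation}\label{eq:joint}
\rho(\sigma,R)\propto\mathbb{I}[R\subseteq M(\sigma)]\prod_{e\in R}(\beta_e-1)\prod_{v\in V}\lambda_v^{\sigma_v}.
\end{equation}
Summing over $R$ gives $\pi$. Summing over $\sigma$ gives the \emph{weighted random cluster} distribution
\[
\mu(R)\propto\prod_{e\in R}(\beta_e-1)\prod_{C}(1+\lambda_C),
\]
where $C$ ranges over the connected components of $(V,R)$. One step of SW dynamics samples from the two conditional distributions of $\rho$ in turn:
\begin{itemize}
\item given $\sigma$, put each $e\in M(\sigma)$ into $R$ independently with probability $p_e:=1-1/\beta_e$;
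\item given $R$, independently give each component $C$ the spin $1$ with probability $\frac{\lambda_C}{1+\lambda_C}$, and the spin $0$ otherwise.
\end{itemize}

Let $P$ be the transition matrix and let $(\sigma,\cR)\sim\rho$. We write $\Ex[g\mid R]$ and $\Var(g\mid R)$ for the mean and variance of $g(\sigma)$ given $\cR=R$. For all $g,h:\{0,1\}^V\to\mathbb{R}$, we have $\langle h,Pg\rangle_\pi=\Ex\big[\Ex[h\mid\cR]\,\Ex[g\mid\cR]\big]$. Hence $P$ is self-adjoint and positive semidefinite on $L^2(\pi)$, and its spectral gap is
\begin{equation}\label{eq:gap}
\min_{g\text{ non-constant}}\frac{\langle g,(I-P)g\rangle_\pi}{\Var_\pi(g)}=\min_{g\text{ non-constant}}\frac{\Ex\Var(g\mid\cR)}{\Var_\pi(g)}.
\end{equation}

\subsection{Enflo's inequality}

\begin{lemma}[\cite{Enf69}]\label{lem:cube}
Let $U$ be a uniformly random subset of a finite set $B$. For every $h:2^B\to\mathbb{R}$,
\[
\Ex\big(h(U)-h(B\setminus U)\big)^2\le\sum_{b\in B}\Ex\big(h(U)-h(U\oplus\{b\})\big)^2.
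\]
\end{lemma}
\begin{proof}
Expand $h(U)=\sum_{T\subseteq B}c_T(-1)^{|T\cap U|}$ in the orthonormal Fourier basis. The left side is $4\sum_{|T|\text{ odd}}c_T^2$ and the right side is $4\sum_T|T|c_T^2$.
\end{proof}

\section{The grand model with a ghost vertex}

Form $(\hV,\hE)$ from $G$ by adding a \emph{ghost} vertex $v_0$ adjacent to every $v\in V$, and set $p_{v_0v}:=1-\lambda_v$. For $S\subseteq\hE$, let $\partial S$ be the set of vertices of odd degree in $(\hV,S)$. Note that $\partial(S\oplus S')=\partial S\oplus\partial S'$. For a \emph{configuration} $X:\hE\to\{0,1,2\}$, define
\[
w(X):=\prod_{e:X_e\ne0}\frac{p_e}{2}\prod_{e:X_e=0}(1-p_e),\qquad
\partial X:=\partial\big(X^{-1}(1)\big),\qquad
R(X):=\{e\in E:X_e\neq0\}.
\]
Call $X$ \emph{even} if $\partial X=\emptyset$, and let $Z$ be the total weight of the even configurations. The \emph{grand model} is the distribution $w/Z$ on even configurations.

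The next lemma says that the grand model projects to $\mu$, and that prescribing odd vertices can only lose weight.

\begin{lemma}\label{lem:grand}
For all $R\subseteq E$ and $A\subseteq\hV$,
\[
\sum_{X:\,R(X)=R,\ \partial X=A}w(X)\le Z\mu(R),
\]
with equality if $A=\emptyset$.
\end{lemma}
\begin{proof}
First fix the set $F\subseteq\hE$ of non-zero edges. This determines $w(X)$, and $X$ is specified by the subset $X^{-1}(1)$ of $F$. The subsets $S\subseteq F$ with $\partial S=\emptyset$ form the cycle space of $(\hV,F)$. It has size $2^{|F|-n+k(F)}$, where $k(F)$ counts the components not containing $v_0$. The subsets with $\partial S=A$, if there are any, form a coset of this space. So the left side is largest for $A=\emptyset$, in which case it equals
\[
2^{-n}\sum_{F:\,F\cap E=R}2^{k(F)}\prod_{e\in F}p_e\prod_{e\in\hE\setminus F}(1-p_e).
\]
The sum over the ghost edges factorises over the components $C$ of $(V,R)$. The choice with no edge from $C$ to $v_0$ has weight $\lambda_C$ and adds one to $k(F)$. The other choices have total weight $1-\lambda_C$ and add nothing. Thus $C$ contributes $2\lambda_C+(1-\lambda_C)=1+\lambda_C$. Since $p_e/(1-p_e)=\beta_e-1$ for $e\in E$, the result is proportional to $\mu(R)$. Summing over $R$ shows that the constant of proportionality is $Z$.
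\end{proof}

\section{A variance bound for the random cluster model}

Let $\cR$ and $\cR'$ be independent samples from $\mu$. For $e\in E$, let $\cR^{(e)}$ be the set that agrees with $\cR'$ on $e$ and with $\cR$ elsewhere. For $f:2^E\to\mathbb{R}$, define
\[
I_e(f):=\Ex\big(f(\cR)-f(\cR^{(e)})\big)^2.
\]
For a product distribution, the Efron--Stein inequality \cite{ES81} bounds the variance of $f$ by $\frac12\sum_eI_e(f)$. We show that $\mu$ loses at most a factor $n+1$.

\begin{lemma}\label{lem:ES}
For every $f:2^E\to\mathbb{R}$, we have $\displaystyle\Var_\mu(f)\le\frac{n+1}{2}\sum_{e\in E}I_e(f)$.
\end{lemma}

\begin{proof}
Abbreviate $f(R(X))$ to $f(X)$. For a pair of configurations $(X,Y)$ and a set $K\subseteq\hE$, let $(X^K,Y^K)$ be the pair obtained by swapping the values of $X$ and $Y$ on $K$. Swapping on $K$ is an involution. It preserves both the product $w(X)w(Y)$ and the set
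\[
D:=X^{-1}(1)\oplus Y^{-1}(1),
\]
and it satisfies
\begin{equation}\label{eq:swap}
\partial X^K=\partial X\oplus\partial(K\cap D),\qquad\partial Y^K=\partial Y\oplus\partial(K\cap D).
\end{equation}

Let $X$ and $Y$ be independent samples from the grand model. Then $\partial D=\emptyset$, so $D$ is an edge-disjoint union of simple cycles. Fix one such decomposition for each possible $D$. Its cycles, together with the single edges outside $D$, partition $\hE$ into \emph{blocks}. This partition depends only on $D$.

\medskip\noindent\textbf{Step 1.} (\emph{Reduction to one block.})
Condition on $D$. By \eqref{eq:swap}, swapping on any union $U$ of blocks keeps both configurations even. Hence $(X^U,Y^U)$ has the same distribution as $(X,Y)$. Apply Lemma~\ref{lem:cube} on the set of blocks to $h(U)=f(X^U)$, noting that $X^{\hE\setminus U}=Y^U$. Averaging over $(X,Y)$, and using $R(X),R(Y)\sim\mu$, we get
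\begin{equation}\label{eq:blocks}
2\Var_\mu(f)=\Ex\big(f(X)-f(Y)\big)^2\le\Ex\sum_{\text{blocks }K}\big(f(X)-f(X^K)\big)^2.
\end{equation}

\medskip\noindent\textbf{Step 2.} (\emph{Unwinding from every starting point.})
Take an edge $e\in\hE$, an endpoint $z$ of $e$, and a vertex $a\in\hV$. Let $K$ be the block containing $e$. If $K-e$ contains a path $Q$ from $a$ to $z$ (the empty path when $a=z$), then this path is unique, and we set
\[
\Delta_{e,z,a}:=f(X^Q)-f(X^{Q+e}).
\]
Otherwise we set $\Delta_{e,z,a}:=0$. We claim that for every block $K$,
\begin{equation}\label{eq:unwind}
\big(f(X)-f(X^K)\big)^2\le\frac12\sum_{e\in K}\sum_{z\in e}\sum_{a\in\hV}\Delta_{e,z,a}^2.
\end{equation}

If $K$ is a single edge, only the two terms with $a=z$ contribute, and equality holds. Suppose that $K$ is a cycle of length $\ell$. Choose a starting vertex $a$ and a direction, and go once around $K$, swapping each edge as it is crossed. When we cross $e$ starting from its endpoint $z$, the value of $f$ decreases by $\Delta_{e,z,a}$. By Cauchy--Schwarz, the left side of \eqref{eq:unwind} is at most $\ell$ times the sum of the squares of these $\ell$ terms. There are $2\ell$ such tours, and no triple $(e,z,a)$ occurs in two of them. Averaging over the tours gives \eqref{eq:unwind}.

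\medskip\noindent\textbf{Step 3.} (\emph{Change of variables.})
Fix $(e,z,a)$. If $e$ is a ghost edge, then $\Delta_{e,z,a}=0$, because $R(X)$ ignores ghost edges. So let $e\in E$, and consider the map $(X,Y)\mapsto(X^Q,Y^Q)$ on the even pairs for which $Q$ exists. It preserves $w(X)w(Y)$. It is injective, because $Q$ is determined by $D$, and $D$ is unchanged. Finally, $Q\subseteq D$, so \eqref{eq:swap} gives $\partial X^Q=\partial Y^Q=A$, where $A:=\{a\}\oplus\{z\}$. Therefore
\[
\Ex\Delta_{e,z,a}^2\le\sum_{X,Y:\ \partial X=\partial Y=A}\frac{w(X)}{Z}\cdot\frac{w(Y)}{Z}\,\big(f(X)-f(X^{\{e\}})\big)^2\le I_e(f).
\]
For the last inequality, observe that the square depends only on $R(X)$ and $R(Y)$, and apply Lemma~\ref{lem:grand} to each of $X$ and $Y$.

Each $e\in E$ has two choices of $z$ and $n+1$ choices of $a$. Hence \eqref{eq:blocks} and \eqref{eq:unwind} give $2\Var_\mu(f)\le(n+1)\sum_{e\in E}I_e(f)$.
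\end{proof}

\section{Rapid mixing of Swendsen-Wang dynamics}

It remains to bound each $I_e(f)$ by the numerator in \eqref{eq:gap}.

\begin{lemma}\label{lem:local}
Let $g:\{0,1\}^V\to\mathbb{R}$ and $f(R):=\Ex[g\mid R]$. Then $I_e(f)\le4\Ex\Var(g\mid\cR)$ for every $e\in E$.
\end{lemma}

\begin{proof}
Let $e=uv$. For $R\not\ni e$, put $q_R:=\Pr[\sigma_u=\sigma_v\mid\cR=R]$. Given $R$, the two spins either lie in one component, or are independent and each equal to $0$ with probability at least $1/2$. In both cases $q_R\ge1/2$. By \eqref{eq:joint}, $\rho(\sigma,R+e)=(\beta_e-1)\,\mathbb{I}[\sigma_u=\sigma_v]\,\rho(\sigma,R)$, so
\begin{equation}\label{eq:addedge}
\mu(R+e)=(\beta_e-1)q_R\,\mu(R)\qquad\text{and}\qquad f(R+e)=\Ex[g\mid R,\ \sigma_u=\sigma_v].
\end{equation}
The second identity and Jensen's inequality give
\[
\big(f(R+e)-f(R)\big)^2\le\Ex\big[(g-f(R))^2\mid R,\ \sigma_u=\sigma_v\big]\le\frac{\Var(g\mid R)}{q_R}.
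\]
Let $\theta:=\Pr[e\in\cR]$. Summing the first identity in \eqref{eq:addedge} over $R\not\ni e$ shows that $(\beta_e-1)(1-\theta)\le2\theta\le2$. Hence $(1-\theta)\mu(R+e)\le2q_R\,\mu(R)$, and
\[
I_e(f)=\sum_{R\not\ni e}\big(\theta\mu(R)+(1-\theta)\mu(R+e)\big)\big(f(R+e)-f(R)\big)^2\le\sum_{R\not\ni e}\frac{1+2q_R}{q_R}\,\mu(R)\Var(g\mid R).
\]
The fraction is at most $4$, as $q_R\ge1/2$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau:=1+2(n+1)m$. For any $g$, let $f(R)=\Ex[g\mid R]$. The law of total variance, Lemma~\ref{lem:ES} and Lemma~\ref{lem:local} give
\[
\Var_\pi(g)=\Ex\Var(g\mid\cR)+\Var_\mu(f)\le\tau\,\Ex\Var(g\mid\cR).
\]
By \eqref{eq:gap}, the spectral gap is at least $1/\tau$.

We turn to the mixing time. In every step, an isolated vertex receives its stationary spin independently of everything else. Deleting such vertices does not change the distance to stationarity at any positive time, so we may assume $n\le2m$.

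Let $L:=2^n\beta_{\max}^m$. For all $R$ and $\sigma$, the probability of drawing $\sigma$ given $R$ is at most $\prod_v\lambda_v^{\sigma_v}$, whereas $\pi(\sigma)\ge L^{-1}\prod_v\lambda_v^{\sigma_v}$. So for any initial state $\sigma_0$, the density $h:=P(\sigma_0,\cdot)/\pi$ is at most $L$, and $\Var_\pi(h)\le L$. By reversibility, the density after $t$ further steps is $P^th$. Since $P$ is positive semidefinite,
\[
d_{\mathrm{TV}}\big(P^{t+1}(\sigma_0,\cdot),\pi\big)\le\big\|P^t(h-1)\big\|_{L^2(\pi)}\le(1-1/\tau)^t\sqrt{L}.
\]
It follows that
\begin{equation}\label{eq:explicit}
T_{\mathrm{mix}}(\epsilon)\le2+\big(1+2(n+1)m\big)\Big(\frac n2\log2+\frac m2\log\beta_{\max}+\log\frac1\epsilon\Big),
\end{equation}
where $n\le2m$ now counts the non-isolated vertices. This is the claimed bound.
\end{proof}

\end{document}
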